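\documentclass[11pt, leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Bi-Sobolev homeomorphisms with derivatives of low rank:\\ the exact range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Om\subset\R^n$ be open and bounded, and let $1\le m_1,m_2\le n-2$. We find all pairs $(p,q)$ for which some homeomorphism $f\in W^{1,p}$, with $f^{-1}\in W^{1,q}$ and $f=\id$ on $\partial\Om$, has $\rank Df=m_1$ and $\rank Df^{-1}=m_2$ almost everywhere. Oliva constructed such maps for $p<\min\{m_1+1,n-m_2\}$ and $q<\min\{m_2+1,n-m_1\}$. We prove that both limiting exponents are attained by one map if $m_1+m_2>n$, that neither is attained if $m_1+m_2<n$, and that for $m_1+m_2=n$ attaining one of them lowers the other by a full unit. For all ranks, the gradient of a convex function attains both in the weak Lebesgue spaces.
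\end{abstract}

\section{Introduction}

In this paper we determine how integrable the derivatives of a homeomorphism and of its inverse can be when both have prescribed low rank. Fix a non-empty bounded open set $\Om\subset\R^n$ and integers $1\le m_1,m_2\le n-2$. We call $(p,q)\in[1,\infty)^2$ \emph{attainable} if there is a homeomorphism $f:\overline\Om\to\overline\Om$ with $f\in W^{1,p}(\Om)$, $f^{-1}\in W^{1,q}(\Om)$ and
\begin{equation}\label{eq:problem}
f=\id\ \text{ on }\partial\Om,\qquad \rank Df=m_1\ \text{ a.e.},\qquad \rank Df^{-1}=m_2\ \text{ a.e.}
\end{equation}
We write
\[
\bar p=\min\{m_1+1,n-m_2\},\qquad \bar q=\min\{m_2+1,n-m_1\}.
\]

Earlier examples come from two sources.
\begin{itemize}
\item Explicit constructions. Hencl \cite{H} found a Sobolev homeomorphism with zero Jacobian a.e. Bi-Sobolev versions are due to D'Onofrio, Hencl and Schiattarella \cite{DHS} and, with vanishing minors, to \v{C}ern\'y \cite{C}. Liu and Mal\'y \cite{LM} obtained gradients of convex functions with vanishing minors.
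\item The staircase laminates of Faraco \cite{F}. Faraco, Mora-Corral and Oliva \cite{FMO} reached the limiting weak Lebesgue space for $Df$, with no Sobolev condition on the inverse. Oliva \cite{O} then proved that $(p,q)$ is attainable if $p<\bar p$ and $q<\bar q$, and only if $p\le\bar p$ and $q\le\bar q$.
\end{itemize}
To our knowledge, \cite{O} is the best result on \eqref{eq:problem}. Our main theorem decides all the remaining cases.

\begin{thm}\label{th:main}
The pair $(p,q)$ is attainable if and only if the following hold:
\begin{enumerate}[i)]
\item $p<m_1+1$ and $q<m_2+1$;
\item either $p<n-m_2$, or else $p=n-m_2$, $m_2\ge3$ and $q\le m_2-1$;
\item either $q<n-m_1$, or else $q=n-m_1$, $m_1\ge3$ and $p\le m_1-1$.
\end{enumerate}
\end{thm}

Thus the attainable set is $[1,\bar p)\times[1,\bar q)$ when $m_1+m_2<n$, and it is the closed rectangle $[1,\bar p]\times[1,\bar q]$ when $m_1+m_2>n$. When $m_1+m_2=n$ it consists of $[1,\bar p)\times[1,\bar q)$, the segment $\{\bar p\}\times[1,\bar q-1]$ if $m_2\ge3$, and the segment $[1,\bar p-1]\times\{\bar q\}$ if $m_1\geq3$. For example, in $\R^5$ there is a homeomorphism with $f,f^{-1}\in W^{1,2}$ and both ranks equal to $3$. In $\R^4$, if both ranks equal $2$, neither $f$ nor $f^{-1}$ is in $W^{1,2}$.

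The maps of \cite{O} are bi-H\"older gradients of convex functions. In that class we reach both exponents in the weak sense.

\begin{thm}\label{th:weak}
For $\alpha\in(0,1)$ and $\ve>0$ there is a convex function $u$ such that $f=\nabla u$ is a bi-Sobolev homeomorphism of $\overline\Om$ satisfying \eqref{eq:problem}, $\|f-\id\|_{C^\alpha}+\|f^{-1}-\id\|_{C^\alpha}<\ve$, and
\[
|\{|Df|>t\}|\le C(n)|\Om|\,t^{-\bar p},\qquad |\{|Df^{-1}|>t\}|\le C(n)|\Om|\,t^{-\bar q}\qquad(t>0).
\]
\end{thm}

For bi-H\"older maps neither weak space can be replaced by the strong one; see Section \ref{s:lim}. The coupling between $p$ and $q$ in Theorem \ref{th:main} comes from the next result, which needs no H\"older continuity. The case $k=n-1$ goes back to \cite{CHM}, and the proof is in the spirit of the linking arguments of \cite{HM,GH}.

\begin{thm}\label{th:obst}
Let $k,m\ge1$ be integers with $k+m=n$, and let $f\in W^{1,k}(\Om,\R^n)$ be a homeomorphism with $f^{-1}\in W^{1,q}$, $q\geq1$. If $q>m-1$ or $m=2$, then $\rank Df^{-1}<m$ a.e.\ on $\{Jf^{-1}=0\}$.
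\end{thm}

Oliva proved that $p+q\le n+1$ when $Jf=0$ a.e.\ and $f=\id$ on $\partial\Om$, and left open whether equality can occur. It cannot.

\begin{cor}\label{cor}
There is a homeomorphism of $\overline\Om$ with $f=\id$ on $\partial\Om$, $f\in W^{1,p}$, $f^{-1}\in W^{1,q}$ and $Jf=0$ a.e.\ if and only if $\floor p+\floor q\le n-1$.
\end{cor}

Theorem \ref{th:weak} follows by viewing a laminate as a martingale (compare \cite{BSV}) and applying the maximal inequality to its minors. The limiting cases of Theorem \ref{th:main} need another method. We construct \emph{two} sequences of diffeomorphisms $F_j$ and $G_j$, and control the energies of $F_j$ and of $G_j^{-1}$. They coincide outside an open set whose components shrink to points, so they converge to the same homeomorphism.

Several ingredients are classical: Ponomarev's squeezing of Cantor sets \cite{P}, retractions onto generic skeleta (see \cite{HL}, and \cite{CHT} for a related device for homeomorphisms), finger moves \cite{FQ}, and Cesari's use of points of zero capacity (see \cite{MM}). The closest earlier example at a limiting exponent is that of Hencl and Kauranen \cite{HK}. It is a $W^{1,2}$ homeomorphism in $\R^4$ that violates Luzin's condition on a family of planes of positive measure.

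Section \ref{s:not} fixes the notation. Section \ref{s:lim} proves the negative results, and Section \ref{s:lam} proves Theorem \ref{th:weak}. Section \ref{s:dec} shows how to make two diffeomorphisms agree outside small sets. This is used in Section \ref{s:block} to build one degenerate map, which is iterated in Section \ref{s:proof} to finish the proof of Theorem \ref{th:main}.

\section{General notation}\label{s:not}

We write $|A|$ for the operator norm of a matrix and for the measure of a set, and $Jf=\det Df$. The constants in $\lesssim$, and those called $C$, depend only on $n,p,q$. When $n=k+m$, points are written $(w,z)\in\R^k\times\R^m$, with $\pi'(w,z)=w$ and $\pi(w,z)=z$. A map is \emph{piecewise affine} in an open set if it is affine on each of countably many disjoint open \emph{pieces} covering almost all of that set.

Diffeomorphisms are smooth and, unless stated otherwise, map $\R^n$ onto $\R^n$. Composition is written as a product. An \emph{isotopy in} an open set $V$ is a smooth family of diffeomorphisms $\Psi_t$, $0\le t\le1$, with $\Psi_0=\id$, all equal to the identity outside one compact subset of $V$. The maps $\Psi_1$ form a group $\D(V)$. They preserve each component of $V$, and $G\D(V)G^{-1}=\D(G(V))$ for every diffeomorphism $G$. We use two standard facts.
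\begin{itemize}
\item[(F1)] Let $\Psi_t$ be an isotopy in $V$, let $A$ be closed and $O$ open, and suppose $\Psi_t(A)\subset O$ for all $t$. Then there is $\Theta\in\D(V\cap O)$ with $\Theta^{-1}\Psi_1\in\D(V\setminus A)$; in particular $\Theta=\Psi_1$ on $A$. (Multiply the velocity field by a cut-off supported in $O$ that equals $1$ near the moving part of the track of $A$.)
\item[(F2)] For $k\ge2$ there are $\zeta\in C_c^\infty(\R^k,[0,1])$, equal to $1$ near $0$, with arbitrarily small support and arbitrarily small $\int|\nabla\zeta|^k$.
\end{itemize}

\section{Restrictions on the exponents}\label{s:lim}

Let $D\subset\R^k$ be open and let $\phi:D\to\R^k$ be continuous. A point $w$ is a \emph{stable value} of $\phi$ if $\deg(\phi,D',w)$ is defined and non-zero for some open $D'\Subset D$. The following estimate is classical.

\begin{lem}\label{l:stable}
If also $\phi\in W^{1,k}(D)$, its stable values have measure at most $\int_D|J\phi|$.
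\end{lem}
\begin{proof}
Fix an open $D_0\Subset D$ and let $\phi_\ve$ be the mollifications of $\phi$. A stable value with $D'\subset D_0$ lies in $\phi_\ve(D_0)$ for all small $\ve$. By Fatou's lemma these values have measure at most $\liminf\int_{D_0}|J\phi_\ve|=\int_{D_0}|J\phi|$. Now exhaust $D$.
\end{proof}

\begin{lem}\label{l:rank}
If $k<n$, $f\in W^{1,k}(\Om)\cap C(\overline\Om)$ and $f=\id$ on $\partial\Om$, then $\rank Df\ge k$ on a set of positive measure.
\end{lem}
\begin{proof}
The map $\pi'f(\cdot,z)$ is the identity on the boundary of the slice $\Om_z$, so every point of $\Om_z$ is a stable value. Apply Lemma \ref{l:stable} for a.e.\ $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:obst}]
Let $g=f^{-1}$. By the area formula, $\{Jg=0\}$ has a Borel subset $E$ of full measure with $|g(E)|=0$. The measure $\sigma(A)=\int_{g(A)}|Df|^k$ vanishes on $E$. Hence a.e.\ $y_0\in E$ satisfies $\sigma(B(y_0,r))=o(r^n)$, and also $(g(y_0+r\,\cdot)-g(y_0))/r\to Dg(y_0)$ in $W^{1,q}_{\rm loc}$.

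Suppose that $\rank Dg(y_0)\ge m$ at such a point. After affine changes of variables, $y_0=g(y_0)=0$ and $\pi Dg(0)=\pi$. Put $g_r(y)=g(ry)/r$, $f_r=g_r^{-1}$, $u=\pi g_r$ and $R=B_3^k\times B_3^m$. As $r\to0$,
\begin{equation}\label{eq:blow}
u\to\pi\ \text{ in }W^{1,q}(R),\qquad \int_{g_r(R)}|Df_r|^k\to0 .
\end{equation}
The hypothesis on $q$ says that $W^{1,q}$ embeds in $C^0$ on $(m-1)$-spheres. By Fubini's theorem, for small $r$ there is $W\subset B_1^k$ with $|W|\ge|B_1^k|/2$ such that for each $w\in W$ some $\rho\in(1,2)$ satisfies $|u(w,z)-z|<1/2$ whenever $|z|=\rho$.

Fix such $w,\rho$ and a point $z_0\in B^m_{1/2}$. Then $\deg(u(w,\cdot),B^m_\rho,z_0)=1$. Let $R'=B_2^k\times B_\rho^m$ and $\Gamma=(\pi'f_r,\pi)$, so that $\Gamma g_r=(\pi',u)$. The degree of a map that preserves some coordinates equals the degree of its restriction to the corresponding slice. We apply this to $\Gamma g_r$ and to $\Gamma$, and use that $g_r$ is a homeomorphism:
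\[
1=\deg(\Gamma g_r,R',(w,z_0))=\pm\deg(\Gamma,g_r(R'),(w,z_0))=\pm\deg\big(\pi'f_r(\cdot,z_0),g_r(R')_{z_0},w\big).
\]
So every $w\in W$ is a stable value of $\pi'f_r(\cdot,z_0)$ on the slice $g_r(R)_{z_0}$. By Lemma \ref{l:stable}, the integral of $|Df_r|^k$ over this slice is at least $|W|$ for a.e.\ $z_0\in B^m_{1/2}$. This contradicts \eqref{eq:blow}.
\end{proof}

We recall \cite[Th.~2]{O}, with the roles of the two maps exchanged: if a bi-Sobolev homeomorphism $f$ is in $W^{1,p}$, $k$ is a positive integer, and either $p>k$, or $p=k$ and $f$ is H\"older continuous, then $\rank Df^{-1}<n-k$ a.e.\ on $\{Jf^{-1}=0\}$.

\begin{proof}[Proof of necessity in Theorem \ref{th:main}]
Lemma \ref{l:rank} gives i). The result just quoted gives $p\le n-m_2$. If $p=n-m_2$, Theorem \ref{th:obst} forces $q\le m_2-1$ and $m_2\ne2$, so $m_2\ge3$. This is ii), and iii) is symmetric.
\end{proof}

Lemma \ref{l:rank} and the quoted result also show that a H\"older continuous bi-Sobolev solution of \eqref{eq:problem} is never in $W^{1,\bar p}$.

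\begin{proof}[Proof of Corollary \ref{cor}]
For existence, take $m_1=\floor p$ and $m_2=\floor q$ in Theorem \ref{th:weak}, or in \cite{O}. Conversely, let $Jf=0$ a.e. Then $Jf^{-1}=0$ a.e., since otherwise $f^{-1}$, and hence $f$, would be bi-Lipschitz on a set of positive measure. If $\floor p+\floor q\ge n$, write $n=k+m$ with integers $1\le k\le p$ and $1\le m\le q$. Theorem \ref{th:obst} gives $\rank Df^{-1}<m$ a.e., contradicting Lemma \ref{l:rank}.
\end{proof}

\section{Construction of the laminates and proof of Theorem \ref{th:weak}}\label{s:lam}

Fix integers $P,P'\ge2$ and $d$ with $P+P'-1\le d\le n$. Let $X^0\in(0,\infty)^d$ have entries that are not all equal. Define random vectors $X^j$ by alternating two steps:
\begin{itemize}
\item[(U)] replace the $P$-th largest entry $t$ either by $2t$ or by the smallest entry;
\item[(D)] replace the $P'$-th smallest entry $t$ either by $t/2$ or by the largest entry.
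\end{itemize}
If several entries equal $t$, the first is used. The two probabilities are chosen so that the mean is $t$; if the second option equals $t$, nothing changes. Thus the law of $\diag X^j$ is a laminate. Let $\PP$ be the law of the process. Let $\PP^*$ be the law with density $\prod_iX_i^j/X_i^0$ with respect to $\PP$ on paths of length $j$. It corresponds to the inverse laminate of \cite{O}.

\begin{lem}\label{l:mart}
We have $\PP(\sup_j\max_iX_i^j>t)\lesssim(\max_iX_i^0/t)^P$, and $\PP$-a.s.\ $X^j$ converges to a vector with exactly $P-1$ non-zero entries. The same holds for $(1/X_i^j)_i$ under $\PP^*$, with $P'$ in place of $P$.
\end{lem}
\begin{proof}
The elementary symmetric polynomial $e_P$ is affine in each entry, so $e_P(X^j)$ is a positive martingale. The largest entry can grow only in a step (U), and its new value $2t$ then satisfies $t^P\le e_P(X^j)$. The maximal inequality gives the estimate.

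The positive martingale $X^j$ converges a.s., so its increments tend to $0$. Let $s_1\ge\dots\ge s_d$ be its ordered entries. The steps modify $s_P$ and $s_{d-P'+1}$, and $2\le P\le d-P'+1<d$. Hence $s_1,\dots,s_{P-1}$ never decrease and $s_d$ never increases. A step (U) moves an entry by at least $s_P-s_d$, so $s_P=\dots=s_d$ in the limit. A step (D) moves $t=s_{d-P'+1}$ by at least $\min\{t/2,s_1-t\}$. In the limit $t=s_d<s_1$, and therefore $s_d=0$.

Under $\PP^*$ the vector $(1/X_i^j)_i$ is a martingale, and inversion exchanges the two kinds of step. So it is a process of the same type, with $P$ and $P'$ exchanged.
\end{proof}

We use the following result from \cite[Prop.~3 and Sect.~5]{FMO}, which is based on \cite{AFS}. Let $A=\lambda_1A_1+\lambda_2A_2$ be a convex combination of symmetric positive definite matrices with $\rank(A_1-A_2)=1$. Let $\omega$ be bounded and open, $\alpha\in(0,1)$, and $\delta>0$ small. Then there is a piecewise affine bi-Lipschitz gradient $f:\omega\to A\omega$, equal to $A$ on $\partial\omega$, such that $f-A$ and $f^{-1}-A^{-1}$ have $C^\alpha$ norm less than $\delta$, and $|\{|Df-A_i|<\delta\}|=\lambda_i|\omega|$. Pasting such maps into the pieces of a bi-Lipschitz homeomorphism, with all matrices uniformly bounded and uniformly positive definite, gives a bi-Lipschitz homeomorphism and at most doubles the $C^\alpha$ errors.

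\begin{prop}\label{p:lam}
Let $A$ be symmetric positive definite, $\omega$ bounded and open, $\alpha\in(0,1)$ and $\ve>0$. There are bi-Lipschitz homeomorphisms $f_j$ of $\R^n$, equal to $A$ outside $\omega$ and piecewise affine in $\omega$, with $Df_j$ symmetric positive definite, such that:
\begin{enumerate}[a)]
\item $f_0=A$ and $\|f_{j+1}-f_j\|_{C^\alpha}+\|f_{j+1}^{-1}-f_j^{-1}\|_{C^\alpha}<2^{-j-1}\ve$;
\item for $t>0$,
\begin{align*}
|\{x\in\omega:\textstyle\sup_j|Df_j|>t\}|&\lesssim(|A|/t)^P|\omega|,\\
|\{y\in A\omega:\textstyle\sup_j|Df_j^{-1}|>t\}|&\lesssim(|A^{-1}|/t)^{P'}|A\omega|;
\end{align*}
\item $Df_j$ converges a.e.\ in $\omega$ to a matrix of rank $P-1+n-d$, and $Df_j^{-1}$ converges a.e.\ in $A\omega$ to a matrix of rank $P'-1+n-d$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\sigma_1\ge\dots\ge\sigma_n$ be the eigenvalues of $A$. Start the process at $(2\sigma_1,\sigma_2,\dots,\sigma_d)$, and append the constant entries $\sigma_{d+1},\dots,\sigma_n$. We label each piece of $f_j$ with a path $(X^0,\dots,X^j)$ and keep two properties. The pieces with a given label fill a fraction of $\omega$ equal to the probability of the path. On such a piece, $Df_j$ has eigenvalues $c_iX_i^j$ with $1/4<c_i<2$.

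If the next step splits $X_i^j$ into $t'$ and $t''$, we split the eigenvalue $c_iX_i^j$ into $c_it'$ and $c_it''$, keeping the eigenvectors, and apply the quoted result in the piece. For $\delta$ small, depending on the piece, both properties persist and a) holds.

Now label $f_j(x)$ as we labelled $x$. Since $\det Df_j/\det A\lesssim\prod_iX_i^j/X_i^0$, the law of the labels under normalized Lebesgue measure on $A\omega$ is at most $C\PP^*$. So Lemma \ref{l:mart} gives b). The maps $f_{j+1}$ and $f_j$ agree on the boundary of each piece of $f_j$. Hence $Df_j$ is a martingale on $\omega$, and $Df_j^{-1}$ is one on $A\omega$. By b) both are dominated in $L^1$, so they converge a.e. Their eigenvalues are comparable to $X_i^j$ and $1/X_i^j$, and Lemma \ref{l:mart} gives the ranks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
Apply Proposition \ref{p:lam} with $A=I$, $\omega=\Om$, $P=\bar p$ and $P'=\bar q$. Take $d=n$ if $m_1+m_2<n$, and $d=P+P'-1$ otherwise. In both cases the ranks in c) are $m_1$ and $m_2$. By a), $f_j$ and $f_j^{-1}$ converge in $C^\alpha$ to mutually inverse maps. By b) and c) their derivatives converge in $L^1(\Om)$, and the limits satisfy the stated bounds. Finally, $Df$ is symmetric positive semidefinite a.e.\ in $\R^n$, so $f$ is the gradient of a convex function.
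\end{proof}

\section{Decoupling a map from its inverse}\label{s:dec}

In this section $a,b\ge2$ are integers with $a+b=n-1$. For diffeomorphisms $F,G$ and a bounded Borel set $A$ in the target, put
\[
E(F;A)=\int_{F^{-1}(A)}(1+|DF|^a),\qquad E^*(G;A)=\int_A(1+|DG^{-1}|^b).
\]
The next proposition is the main tool. On a first reading one may take $Q=O=O^+=\emptyset$. It then says that any two isotopic maps can be made to agree outside a set $N$ with small components and small energy.

\begin{prop}\label{p:dec}
Let $O\Subset O^+\subset V$ be bounded open sets with $|\partial O|=0$, and let $Q\subset O$ be compact. Let $G$ be a diffeomorphism and let
\[
F=\Theta_0\Psi_2\Psi_1G,\qquad \Theta_0\in\D(O),\quad\Psi_2\in\D(V\setminus\overline O),\quad\Psi_1\in\D(O^+\setminus Q).
\]
For every $\eta>0$ there are $F',G'\in\D(V)G$ and disjoint open sets $O',N\Subset V$, with $Q\subset O'$, such that:
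\begin{enumerate}[a)]
\item $F'\in\D(O'\cup N)G'$, and $G'^{-1}=G^{-1}$ on $Q$;
\item the components of $N$ have diameter less than $\eta$; for each component $O'_i$ of $O'$ there is a component $O^+_i$ of $O^+$ such that $O_i'$ and $G'^{-1}(O'_i)$ lie in the $\eta$-neighbourhoods of $O_i^+$ and $G^{-1}(O_i^+)$, respectively;
\item $E(F';V)\lesssim E(F;V)$ and $E^*(G';V\setminus Q)\lesssim E^*(G;V\setminus Q)$;
\item $E(F';O'\cup N)\lesssim E(F;\overline O)+\eta$ and $E^*(G';(O'\cup N)\setminus Q)\lesssim E^*(G;\overline O\setminus Q)+\eta$.
\end{enumerate}
\end{prop}

The proof needs two lemmas. The first reduces each energy to a skeleton. Given a mesh $h>0$ and $\tau\in\R^n$, the \emph{cells} are the cubes $\tau+h(v+[0,1]^n)$, $v\in\Z^n$. Let $d_i(x)=\dist((x_i-\tau_i)/h,2\Z)$. For an integer $0<c<n$, let $\mu(x)$ be the $(c+1)$-th largest of the $d_i(x)$. The \emph{$c$-skeleton} $K=\{\mu=0\}$ is a locally finite union of $c$-planes, and $h\mu$ is comparable to $\dist(\cdot,K)$. A point of $K$ is \emph{regular} if it lies on only one of these planes. The function $1-\mu$ defines in the same way the \emph{dual} skeleton, which has dimension $n-1-c$, translation $\tau+(h,\dots,h)$ and the same cells.

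\begin{lem}\label{l:squeeze}
Let $W\Subset W'$ be bounded open sets, and let $h$ be small in terms of them. Let $\widehat W$ be the union of the cells that meet $\overline W$, and let $\Gamma=\widehat W\cap\{\mu\le1/2\}$. There are smooth maps $S_\delta$, affine in $\delta\in[0,1]$, sending each cell into itself, with $|DS_\delta|\lesssim1$ and:
\begin{enumerate}[a)]
\item for $\delta>0$, $S_\delta\in\D(W')$ and $|D(S_\delta^{-1})|\lesssim1/\mu$;
\item for $\delta>0$, the function $(1+|(DS_\delta)^{-1}|)^{n-1-c}\det DS_\delta$ is $\lesssim1$ everywhere and $\lesssim\delta$ on $\Gamma$;
\item $S_0(\Gamma)\subset K$, and near each regular point of $K$ the image under $S_0$ of Lebesgue measure on $\Gamma$ has bounded density with respect to $\mathcal H^c$.
\end{enumerate}
\end{lem}
\begin{proof}
Rescale so that $h=1$ and $\tau=0$. Let $\kappa$ be smooth, odd and $2$-periodic, with $\kappa(t)=t$ on $[0,\frac23]$, $\kappa'<1$ and $\kappa\geq0$ on $(\frac23,1]$, and $\kappa=0$ on $[\frac34,1]$. Put $\rho=\beta_2(\sum_i\beta_1(d_i))$, where $\beta_1,\beta_2$ are smooth monotone steps: $\beta_1$ goes from $0$ to $1$ on $[\frac12,\frac23]$, and $\beta_2$ goes from $1$ to $0$ on $[c,c+1]$. Then $\rho=1$ where $\mu\le\frac12$, and $\rho=0$ where $\mu\ge\frac23$.

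Take a product partition of unity indexed by $2\Z^n$ whose factors vary only where $d_i>\frac34$. Summing the members near $W$, we get $\chi\in C_c^\infty(W',[0,1])$ with $\chi=1$ on $\widehat W$, $|\nabla\chi|\lesssim1$, and $\partial_i\chi=0$ where $d_i\le\frac34$. Define
\[
r=(1-\delta)\chi\rho,\qquad v=(\kappa(x_1),\dots,\kappa(x_n)),\qquad S_\delta(x)=x-r(x)v(x).
\]
This map sends cells into themselves. We have $DS_\delta=M-v\otimes\nabla r$, where $M$ is diagonal with entries $M_i=1-r\kappa'(x_i)\ge1-r$. Also $v_i\partial_ir\le0$ for each $i$. For $\delta>0$ and $\Sigma=\sum_i|v_i\partial_ir|/M_i$ we get
\[
\det DS_\delta=(1+\Sigma)\det M>0,\qquad (DS_\delta)^{-1}=M^{-1}+\frac{M^{-1}v\otimes M^{-1}\nabla r}{1+\Sigma}.
\]
So $S_\delta$ is a proper local diffeomorphism, hence a diffeomorphism, and varying $\delta$ gives an isotopy. If $\partial_ir\ne0$, then $|v_i|\ge\frac12$ or $M_i=1$. Hence $|M^{-1}\nabla r|\lesssim1+\Sigma$, and $|(DS_\delta)^{-1}|\lesssim1/(1-r)$.

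If $r(x)>0$, at least $n-c$ indices have $d_i(x)<\frac23$. For these, $M_i=1-r$ and $d_i(S_\delta x)=(1-r)d_i(x)$. Therefore $\mu(S_\delta x)\le1-r$ and $\det DS_\delta\lesssim(1-r)^{n-1-c}$; both bounds are trivial if $r(x)=0$. On $\Gamma$ we have $r=1-\delta$ and $\nabla r=0$, so $\det DS_\delta\lesssim\delta^{n-c}$. This proves a) and b). On $\Gamma$, the map $S_0$ acts on each coordinate by $t\mapsto t-\kappa(t)$. This function has positive derivative wherever its value is not in $2\Z$, which gives c).
\end{proof}

The second lemma confines to small balls the effect of moving an $a$-skeleton $K$ through a $b$-skeleton $L$. Let $\Psi_t$ be an isotopy in a bounded open set $W$, let $G$ be a diffeomorphism, and put $G_t=\Psi_tG$. A \emph{crossing} is a pair $(x,t)\in K\times[0,1]$ with $G_t(x)\in L$. The family is \emph{generic} if at every crossing $0<t<1$, the points $x$ and $G_t(x)$ are regular, and the map $(x,t)\mapsto G_t(x)$ is transversal to $L$. There are then finitely many crossings $(x_l,t_l)$, and the points $y_l=G_{t_l}(x_l)$ lie in $W$. We write $D_K$ for the derivative along $K$.

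\begin{lem}\label{l:finger}
Let $G_t$ be generic, let $\Lambda$ be a diffeomorphism with $\Lambda G_1(K)\cap L=\emptyset$, and let $r,\eta>0$. There are $\Phi\in\D(W\setminus L)$, $\Theta\in\D(\bigcup_lB(y_l,r))$, and a union $\Delta\subset K$ of closed discs with centres $x_l$ and radii at most $r$, such that $H=\Lambda\Theta\Phi G$ satisfies
\begin{equation}\label{eq:finger}
H(K)\cap L=\emptyset,\qquad H=\Lambda G_1\ \text{ on }K\setminus\Delta,\qquad\int_\Delta\frac{1+|D_KH|^a}{\dist(H,L)^a}\,d\mathcal H^a<\eta .
\end{equation}
\end{lem}
\begin{proof}
We use induction on the number of crossing times. If there is none, (F1) gives $\Phi\in\D(W\setminus L)$ with $\Phi G=G_1$ on $K$. Otherwise let $t_0$ be the last one. Crossings at the same time occur at different points and are treated simultaneously in disjoint charts. So we write the proof for a single crossing $(x_0,t_0)$, with image $y_0$.

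\emph{A chart.} Let $x$ range over the plane of $K$ through $x_0$, and $y$ over the tangent space of $L$ at $y_0$. By transversality, for small $\sigma$ the map
\[
\varphi(x,t,y)=G_{t_0+t}(x)+y,\qquad |x-x_0|,\ |t|,\ |y|<2\sigma,
\]
is a chart in $W$. In it, $L=\{x=x_0,\,t=0\}$ and $G_{t_0+s}(K)=\{t=s,\,y=0\}$. We also assume that there is no other crossing time within $2\sigma$ of $t_0$.

Let $u:K\to[-\sigma,\sigma]$ be smooth and equal to a constant $u_\infty$ for $|x-x_0|\ge\sigma$. Put $e_u(x)=G_{t_0+u(x)}(x)$. In the chart this is the graph of $u$, so $e_u(K)$ meets $L$ only if $u(x_0)=0$. Let $\beta(t,y)$ be a cut-off equal to $1$ on $[-\sigma,\sigma]\times\{0\}$. Then $e_u$ is the restriction to $K$ of $G_{t_0+u_\infty}$ followed by the time-one flow of $(u(x)-u_\infty)\beta\,\partial_t$. Thus a segment of such functions $u$ is realized by an isotopy in $W$.

\emph{A finger.} By (F1), $G_1=\Phi_1e_\sigma$ on $K$ for some $\Phi_1\in\D(W\setminus L)$. The closed set $L'=(\Lambda\Phi_1)^{-1}(L)$ misses $e_\sigma(K)$. Take $s>0$ very small in terms of $r$, $\varphi$ and $\Phi_1$, and consider the arc $J=\varphi(\{x_0\}\times[s,\sigma]\times\{0\})$. The set $J\cap L'$ lies in a compact subarc that is disjoint from $L\cup e_\sigma(K)$. Since $b+1<n$, a generic small translation moves this subarc off $L'$. Cutting off the translation, we get $\Phi_2\in\D(W\setminus(L\cup e_\sigma(K)))$, as close to the identity as we wish, with $\Phi_2(J)\cap L'=\emptyset$.

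Let $u_1=\sigma-(\sigma-s)\zeta(x-x_0)$, where $\zeta$ is given by (F2) in $\R^a$ and $\zeta(\cdot-x_0)$ is supported in a small disc $\Delta_0$. The map $H_1=\Lambda\Phi_1\Phi_2e_{u_1}$ equals $\Lambda G_1$ on $K\setminus\Delta_0$. On $\Delta_0$ it takes values in a fixed compact neighbourhood of $\Lambda\Phi_1\Phi_2(J)$ that misses $L$. There $|D_KH_1|$ is at most $1+|\nabla\zeta|$ times a constant independent of $\zeta$. So we can choose $\zeta$ such that $H_1$ and $\Delta_0$ satisfy \eqref{eq:finger} with $\eta/2$.

\emph{Crossing at the tip.} Take a bump function $0\le\zeta'\le1$ with $\zeta'(x_0)=1$, supported where $u_1=s$ and $|x-x_0|<s$. Put $u_2=u_1-2s\zeta'$. Then $e_{u_1}=\Theta_1e_{u_2}$, where $\Theta_1$ is the time-one flow of $2s\zeta'\partial_t$, cut off to $|t|,|y|<2s$. Every function on the segment from $-\sigma$ to $u_2$ is negative at $x_0$. By (F1), $e_{u_2}=\Phi_3e_{-\sigma}$ with $\Phi_3\in\D(W\setminus L)$. Hence on $K$
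\[
H_1=\Lambda\Theta'\Phi'G_{t_0-\sigma},\qquad\Theta'=(\Phi_1\Phi_2)\Theta_1(\Phi_1\Phi_2)^{-1},\quad\Phi'=\Phi_1\Phi_2\Phi_3 .
\]
Since $\Phi_1$ fixes $y_0$, our choices of $s$ and $\Phi_2$ give $\Theta'\in\D(B(y_0,r))$.

Apply the induction hypothesis on $[0,t_0-\sigma]$, with $\Lambda\Theta'\Phi'$ in place of $\Lambda$ and with $\eta/2$. Take the radius so small that $\Phi'$ is the identity on the balls, which is possible because their centres lie on $L$. We obtain $\Theta''$ and $\Phi''$, and $\Theta''$ commutes with $\Phi'$. Then $\Theta=\Theta'\Theta''$ and $\Phi=\Phi'\Phi''$ are as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dec}]
Let $U=G^{-1}(V)$. Choose an open set $W\Subset V\setminus Q$ containing the supports of isotopies $\Psi_{1,t}$ and $\Psi_{2,t}$ that lead to $\Psi_1$ and $\Psi_2$. Choose an open set $O_1$ with $\overline O\subset O_1\subset V$ and
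\[
E(F;O_1)\le E(F;\overline O)+\eta,\qquad E^*(G;O_1\setminus Q)\le E^*(G;\overline O\setminus Q)+\eta .
\]

\emph{Step 1: the skeleta.} Fix a small mesh $h$. For $\tau,\tau'\in[0,2h]^n$, consider the $a$-skeleton $K=\{\mu=0\}$ with translation $\tau$ in the source, and the $b$-skeleton $L=\{\nu=0\}$ with translation $\tau'$ in the target. Apply Lemma \ref{l:squeeze} to $K$ and to its dual, with the sets $G^{-1}(W)\Subset G^{-1}(V\setminus Q)$. Call the maps $S_\delta$ and $\tilde S_\delta$, and let $\widehat W,\Gamma$ be the sets belonging to $K$. Apply it also to $L$ and its dual, with $W\Subset V\setminus Q$. This gives $T_\delta$, $\tilde T_\delta$, and sets $\widehat W^*,\Gamma^*$ belonging to $L$. For a diffeomorphism $H$ put
\[
\psi_\delta[H]=\frac{1+|D(HS_\delta)|^a}{\nu(HS_\delta)^a},\qquad
\psi^*_\delta[H]=\frac{1+|D(H^{-1}T_\delta)|^b}{\mu(H^{-1}T_\delta)^b}.
\]

The codimensions of $L$ and $K$ are $a+1$ and $b+1$. So, at a fixed point, the mean of $\nu^{-a}$ over $\tau'$ and the mean of $\mu^{-b}$ over $\tau$ are $\lesssim1$. The maps $S_\delta,T_\delta$ have bounded derivatives and move points by at most $\sqrt n\,h$, while $DF$ and $DG^{-1}$ are uniformly continuous on bounded sets. Hence, for small $h$ and every $\delta>0$, the inequalities
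\begin{equation}\label{eq:avg}
\int_{F^{-1}(A)}\psi_\delta[F]\lesssim E(F;A),\qquad
\int_{A\setminus Q}\psi^*_\delta[G]\lesssim E^*(G;A\setminus Q),\qquad A\in\{V,O_1\},
\end{equation}
hold in the mean over $(\tau,\tau')$. Apply Fatou's lemma to the sum of the quotients of their two sides. For a set of $(\tau,\tau')$ of positive measure, \eqref{eq:avg} then holds along some sequence $\delta\to0$.

For almost every $(\tau,\tau')$ we also have the following: $F(K)\cap L=\emptyset$; the families $\Psi_{1,t}G$ and $\Psi_{2,t}\Psi_1G$ are generic; and no crossing has its image in $\partial O$. Indeed, let $G_t$ be either family. By Fubini's theorem, for a.e.\ $\tau$ the set of $(x,t)\in K\times[0,1]$ with $G_t(x)\in\partial O$, or $x$ not regular, or $t\in\{0,1\}$, is $\mathcal H^{a+1}$-null. Almost every translate of $L$ misses its image and misses $F(K)$. The non-regular points of almost every translate miss the whole track, since $(b-1)+(a+1)<n$. Transversality follows from Sard's theorem. We fix $(\tau,\tau')$ with all these properties, and take $\delta$ in the sequence above.

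\emph{Step 2: the maps.} Let $(x_l,t_l)$ and $y_l$ be the crossings of the two families and their images. Take $r$ so small that the closed balls $\overline B(y_l,r)$ lie in $W$, miss $\partial O\cup F(K)$, and are disjoint unless they coincide. Apply Lemma \ref{l:finger} to $\Psi_{2,t}\Psi_1G$ in $W\setminus\overline O$, with $\Lambda=\Theta_0$, to get $\Theta_2,\Phi_2$. Apply it again to $\Psi_{1,t}G$ in $W\cap O^+$, with $\Lambda=\Theta_0\Theta_2\Phi_2$, to get $\Theta_1,\Phi_1$. In the second application use a smaller radius, so that $\Theta_1$ commutes with $\Phi_2$. Put
\[
H'=\Phi_2\Phi_1G,\qquad H=\Theta_0\Theta_2\Theta_1H'.
\]
Then $H=F$ outside $G^{-1}(W)$ and on $K\setminus\Delta$, where $\Delta$ is a union of small discs about the $x_l$. Moreover $H(K)\cap L=\emptyset$, and the integral in \eqref{eq:finger} is as small as we wish. Also $H'^{-1}=G^{-1}$ outside $W$ and near $L$.

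Let $B$ be the union of those balls $B(y_l,r)$ that miss $O$. For $\ve>0$ put $R=\tilde T_\ve T_\delta^{-1}$ and
\[
F'=RHS_\delta\tilde S_\ve^{-1},\qquad G'=RH'S_\delta\tilde S_\ve^{-1},\qquad O'=R(O),\qquad N=R(B).
\]
Then $F',G'\in\D(V)G$ and $F'G'^{-1}=R\Theta_0\Theta_2\Theta_1R^{-1}$. This gives a), because $\Phi_1,\Phi_2,R$ fix the points of $Q$, and $S_\delta,\tilde S_\ve$ fix those of $G^{-1}(Q)$. The map $\Phi_2$ is the identity on $O$, and $\Phi_1$ preserves each component of $O^+$. So b) holds if $h$ and $r$ are small.

\emph{Step 3: the energy of $F'$.} Change variables by $x=\tilde S_\ve(\xi)$, and use $|DR|\lesssim1/\nu$. The dual of $K$ has dimension $b$, so the exponent in Lemma \ref{l:squeeze} b) for $\tilde S_\ve$ is $a$. The transformed integrand is therefore $\lesssim\psi_\delta[H]$. On $\widehat W\setminus\Gamma$ we have $1-\mu\le\frac12$, so there it is at most $\ve$ times a constant independent of $\ve$. Thus, for Borel $A\subset V$,
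\begin{equation}\label{eq:cv}
\limsup_{\ve\to0}E(F';R(A))\lesssim\int_{\{HS_\delta\in A\}\cap(\Gamma\cup(U\setminus\widehat W))}\psi_\delta[H].
\end{equation}

On $U\setminus\widehat W$ we have $HS_\delta=FS_\delta$, and this map misses $B$. On $\Gamma$, as $\delta\to0$, the functions $\psi_\delta[H]$ and $\psi_\delta[F]$ converge uniformly to $\psi_0[H]$ and $\psi_0[F]$, since $H(K)$ and $F(K)$ miss $L$. By Lemma \ref{l:squeeze} c), the integral of $\psi_0[H]$ over $\Gamma\cap S_0^{-1}(\Delta)$ is at most the integral in \eqref{eq:finger} times a constant independent of $H$. So it is as small as we wish. On the rest of $\Gamma$ we have $HS_0=FS_0$. There $\psi_0[H]=\psi_0[F]$ a.e., and $HS_\delta$ misses $B$ for small $\delta$.

Finally, on $U\setminus\widehat W$ and on $\Gamma\setminus S_0^{-1}(\Delta)$, the relation $HS_\delta(\xi)\in O$ implies $F(\xi)\in O_1$ when $h$ and $\delta$ are small. Hence, up to an arbitrarily small error, the integral in \eqref{eq:cv} is at most $\int_U\psi_\delta[F]$ for $A=V$, and at most $\int_{F^{-1}(O_1)}\psi_\delta[F]$ for $A=O\cup B$. Now \eqref{eq:avg} gives the first halves of c) and d).

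\emph{Step 4: the energy of $G'^{-1}$.} The change of variables $y=\tilde T_\ve(\xi)$ gives in the same way
\[
\limsup_{\ve\to0}E^*(G';R(A))\lesssim\int_{\{T_\delta\in A\}\cap(\Gamma^*\cup(V\setminus\widehat W^*))}\psi^*_\delta[H'].
\]
For small $\delta$ we have $\psi_\delta^*[H']=\psi_\delta^*[G]$ on $\Gamma^*\cup(V\setminus\widehat W^*)$. On $V\setminus\widehat W^*$, the map $T_\delta$ misses $B$. On $\Gamma^*$, $\psi^*_\delta[G]$ converges uniformly to a bounded function that does not depend on $r$. By Lemma \ref{l:squeeze} c), $\limsup_{\delta\to0}|\Gamma^*\cap\{T_\delta\in B\}|=O(r^b)$. So $B$ contributes as little as we wish. Also $T_\delta$ preserves $V\setminus Q$, and $T_\delta(\xi)\in O\setminus Q$ implies $\xi\in O_1\setminus Q$. The second halves of c) and d) follow from \eqref{eq:avg}.

The choices are made in the order $h$, $(\tau,\tau')$, $r$, the maps of Lemma \ref{l:finger}, $\delta$, $\ve$.
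\end{proof}

\section{Construction of the building block}\label{s:block}

Let $I=(0,1)^n$.

\begin{prop}\label{p:block}
Let $n=k+m$ with $k\ge2$ and $m\ge1$. Suppose that either $p<k$, or else $p=k$, $m\ge3$ and $q\le m-1$. For each $\gamma\in(0,\frac12)$ there are a compact set $Z\subset I$ and a homeomorphism $g$ of $\R^n$, equal to the identity outside a compact subset of $I$ and a diffeomorphism outside $Z$, such that $g\in W^{1,q}_{\rm loc}$, $g^{-1}\in W^{1,p}_{\rm loc}$ and
\[
|g(Z)|=0,\qquad Dg=\diag(0,I_m)\ \text{ a.e.\ in }Z,\qquad\int_{I\setminus Z}(1+|D(\pi g)|^q)\lesssim\gamma .
\]
\end{prop}

We first show that a point singularity can be moved at a small cost.

\begin{lem}\label{l:move}
Let $k\le n-2$, let $U$ be bounded and open, $X\subset U$ finite, $R_0\in\D(U)$ and $\eta>0$. There are $R\in R_0\D(U\setminus X)$ and a compact set $\Delta\subset U$ such that $R=\id$ outside $\Delta$ and
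\[
\int_\Delta\frac{1+|DR|^k}{\dist(R,R_0(X))^k}<\eta .
\]
\end{lem}
\begin{proof}
The statement passes to a product $R_0''R_0'$. Choose $R''$ for $(R_0'',R_0'(X))$ first, and then $R'$ for $(R_0',X)$ with a much smaller $\eta$; since $R''$ is bi-Lipschitz, $R''R'$ works. After subdividing an isotopy, we may thus assume that the balls $B(x,2\rho)$, $x\in X$, are disjoint and lie in $U$, and that $R_0$ is as $C^1$-close to the identity as we wish in terms of $\rho$. Let $\chi$ be a radial cut-off that equals $1$ on $B_{1/2}$ and is supported in $B_1$. Write $R_0=R_1R_2$, where
\[
R_1=\id+\sum_{x\in X}\chi\Big(\frac{\cdot-x}\rho\Big)(R_0(x)-x).
\]

The map $R_2$ fixes the points of $X$ and is $C^1$-close to the identity. For this factor take $R=\id+\sum_x\chi((\cdot-x)/r)(R_2-\id)$. Then $|DR-I_n|\le\frac12$, and the segment from $R_2$ to $R$ consists of diffeomorphisms that agree near $X$. The integral is $O(r^{n-k})$.

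For $R_1$ we work in one ball $B(x,\rho)$. Take coordinates $(s,v)\in\R\times\R^{n-1}$ with $R_1(x)=0$ and $x$ on the $s$-axis. Then $R_1(s,v)=(\phi_1(s,v),v)$ with $\partial_s\phi_1>0$. Let $R(s,v)=(\phi(s,v),v)$, where
\[
\arsinh\frac\phi r=\chi\Big(\frac vr\Big)\arsinh\frac{\phi_1}r+\Big(1-\chi\Big(\frac vr\Big)\Big)\arsinh\frac sr .
\]
Then $\partial_s\phi>0$, and $R=\id$ outside $\Delta=\overline B(x,\rho)\cap\{|v|\le r\}$. The segment from $\phi_1$ to $\phi$ shows that $R\in R_1\D(U\setminus X)$. Where $|v|\le r/2$ we have $R=R_1$, so the integrand is a fixed integrable function. Where $r/2\le|v|\le r$, differentiation gives
\[
\frac{1+|DR|}{|R|}\lesssim\frac{1+|\nabla\phi|}{\sqrt{\phi^2+r^2}}=O\Big(\frac1r\log\frac1r\Big).
\]
This region contributes $O(r^{n-1-k}\log^k(1/r))$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:block}]
Let $Q_0\subset I$ be a closed cube with $|I\setminus Q_0|\le\gamma$. Given $Q_{j-1}$, divide each of its cubes into $2^n$ equal open cubes $O^+_i$. Let $Q^i\subset O_i^+$ be the concentric closed cube with ratio $1-\gamma j^{-2}$, and let $Q_j=\bigcup_iQ^i$. Then $|Q_{j-1}\setminus Q_j|\lesssim\gamma j^{-2}$.

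Fix cut-offs $\chi_i\in C_c^\infty(O_i^+,[0,1])$, equal to $1$ near $Q^i$, with $\diam(O_i^+)|\nabla\chi_i|\lesssim j^2/\gamma$. We take them to be products of functions of one variable that are monotone on each side of the centre. Given $y_i=(w_i,z_i)\in Q^i$, $\zeta\in C_c^\infty(\R^k,[0,1])$ and $0<s\le1$, define for $y=(w,z)\in O_i^+$
\begin{align*}
A_s(y)&=y-(1-s)\chi_i(y)(y-y_i),\\
A'_s(y)&=y-(1-s)\chi_i(y)(w-w_i,0),\\
A''_s(y)&=y-(1-s)\chi_i(y)\zeta(w-w_i)(0,z-z_i),
\end{align*}
and extend these maps by the identity. Each multiplies $y-y_i$, $w-w_i$ or $z-z_i$ by a positive factor that is non-decreasing along rays in that variable. So they belong to $\D(O^+)$, where $O^+=\bigcup_iO_i^+$. With $M_j=Cj^2/\gamma$ and $\varpi(y)=1/\dist(y,\{y_i\})$, we have
\begin{equation}\label{eq:A}
|DA'_s|\le M_j,\qquad\det DA'_s\ge s^k,\qquad|D(A_s^{-1})|\le C_j\varpi\ \text{ in }I.
\end{equation}
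Here and below $C_j\ge1$ depends only on $n,\gamma,j$. To check the last bound, let $\phi=1-(1-s)\chi_i$. Then $|\nabla\phi|\le C_j\,(y-y_i)\cdot\nabla\phi$. Inverting $DA_s=\phi I_n+(y-y_i)\otimes\nabla\phi$ gives $|(DA_s)^{-1}|\le C_j/\phi$, and $|A_s(y)-y_i|\le\sqrt n\,\phi$.

\medskip\noindent\textbf{The case $p<k$.} Put $g_0=\id$ and $g_j=g_{j-1}A'_{1/2}$, using the cubes of generation $j$ and their centres. On $Q_j$ we have $Dg_j=\diag(2^{-j}I_k,I_m)$. Also $\pi g_j=\pi$, and $g_j=g_{j-1}$ outside $Q_{j-1}$. By \eqref{eq:A}, $|Dg_j|\le1+2^{1-j}M_j$ on $Q_{j-1}$, and
\[
\int_{g_j(Q_{j-1})}\big(|Dg_j^{-1}|^p+|Dg_{j-1}^{-1}|^p\big)\lesssim2^{-j(k-p)}M_j^{(n-1)p}.
\]
The cubes of $Q_j$ and their images have diameter $\lesssim2^{-j}$. So $g_j$ converges uniformly to a Lipschitz homeomorphism $g$, and $g_j^{-1}\to g^{-1}$ in $W^{1,p}$. We take $Z=\bigcap_jQ_j$.

\medskip\noindent\textbf{The case $p=k$.} We may assume $q=m-1$, and we use Section \ref{s:dec} with $a=k$ and $b=m-1$. We construct diffeomorphisms $F_j,G_j$ and open sets $V_j\supset Q_j$ such that:
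\begin{enumerate}[1)]
\item $F_j\in\D(V_j)G_j$, and $DG_j^{-1}=\diag(\lambda_jI_k,I_m)$ on $Q_j$ with $0<\lambda_j\le1/M_{j+1}$;
\item $V_j\Subset V_{j-1}$ and $F_j,G_j\in\D(V_{j-1})G_{j-1}$; the components of $V_j$ and of $G_j^{-1}(V_j)$ have diameter $\lesssim2^{-j}$;
\item $E(F_j;V_{j-1})\le C_jE(F_{j-1};V_{j-1})$ and
\[E^*(G_j;V_{j-1}\setminus Q_j)\lesssim E^*(G_{j-1};V_{j-1}\setminus Q_{j-1})+\gamma j^{-2};\]
\item $E(F_j;V_j)+E^*(G_j;V_j\setminus Q_j)\le\gamma2^{-j}/C_{j+1}$, where $C_{j+1}$ is the constant in 3).
\end{enumerate}
Properties 2)--4) are required for $j\geq1$. We start with $V_0=I$ and $F_0^{-1}=G_0^{-1}=\diag(\lambda_0I_k,I_m)$. In the inductive step we write $F,G,V$ for the objects of index $j-1$, and we put $U=G^{-1}(V)$ and $Q=Q_j$. Let $\eta>0$ be small.

\emph{Step 1: matching the maps near one point of each cube.} Since $k<n$, averaging over $y_i\in Q^i$ gives points $y_i$ with
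\begin{equation}\label{eq:weight}
\int_U\varpi(F)^k(1+|DF|^k)\le C_jE(F;V).
\end{equation}
Apply Lemma \ref{l:move} with $R_0=F^{-1}G$ and $X=\{G^{-1}(y_i)\}$. Then $FR=\Psi G$ with $\Psi\in\D(V\setminus\{y_i\})$. As $F$ is bi-Lipschitz on $U$, we can make \eqref{eq:weight} hold for $\Psi G$ on the left, after doubling $C_j$.

\emph{Step 2: enlarging these points.} Choose open cubes $O_i$ with $Q^i\subset O_i$ and $\overline O_i\subset\{\chi_i=1\}$, such that $O=\bigcup_iO_i$ satisfies $|\overline O\setminus Q|<\eta$. The set $A_\theta(\overline O)$ shrinks to $\{y_i\}$ as $\theta\to0$. So for small $\theta$ we have $\Psi_2:=A_\theta^{-1}\Psi A_\theta\in\D(V\setminus\overline O)$. By \eqref{eq:A}, Step 1 and absolute continuity of the integral, we also have
\[
E(A_\theta^{-1}\Psi G;V)\le C_jE(F;V),\qquad E(A_\theta^{-1}\Psi G;\overline O)<\eta .
\]
Fix such a $\theta$ and put $\tilde F=A_\theta^{-1}\Psi A''_\theta G$, with $\zeta$ from (F2). This changes the map only where $\zeta(w-w_i)\ne0$. The new energy there is at most $\int_{\{\zeta\ne0\}}(1+|\nabla\zeta|^k)$ times a constant independent of $\zeta$. So we can choose $\zeta$ with
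\begin{equation}\label{eq:Ft}
E(\tilde F;V)\le C_jE(F;V),\qquad E(\tilde F;\overline O)<2\eta .
\end{equation}

\emph{Step 3: flattening the inverse.} Choose $\theta'\le\theta$ so small that $\zeta(w-w_i)=1$ on $A'_{\theta'}(Q^i)$ for every $i$, and that $\lambda_j:=\theta'\lambda_{j-1}\le1/M_{j+1}$. Define $\tilde G$ by $\tilde G^{-1}=G^{-1}A'_{\theta'}$. Then $D\tilde G^{-1}=\diag(\lambda_jI_k,I_m)$ on $Q$, and $|D\tilde G^{-1}|\le1+\lambda_{j-1}M_j\le2$ on $Q_{j-1}$. Hence
\begin{equation}\label{eq:Gt}
E^*(\tilde G;V\setminus Q)\le E^*(G;V\setminus Q_{j-1})+C\gamma j^{-2},\qquad E^*(\tilde G;\overline O\setminus Q)\lesssim\eta .
\end{equation}
Both $O_i^+$ and $\tilde G^{-1}(O_i^+)=G^{-1}(O_i^+)$ have diameter $\lesssim2^{-j}$.

We have $\tilde F=\Psi_2\Xi\tilde G$, where $\Xi=A_\theta^{-1}A''_\theta A'_{\theta'}$. Join the identity to $\Xi$ by lowering the three parameters from $1$, one after another, from right to left. The first two stages move each $Q^i$ inside itself and into $y_i+\theta(Q^i-y_i)$. This set lies in $A_s(Q^i)$ for $\theta\le s\le1$, so the image stays in $Q^i$ during the third stage too. By (F1), $\Xi=\Theta_0\Psi_1$ with $\Theta_0\in\D(O)$ and $\Psi_1\in\D(O^+\setminus Q)$. As $\Theta_0$ and $\Psi_2$ commute, $\tilde F=\Theta_0\Psi_2\Psi_1\tilde G$.

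\emph{Step 4: decoupling twice.} Apply Proposition \ref{p:dec} to $\tilde F,\tilde G$, and obtain $F',G',O',N$. The components of $O'$, of $G'^{-1}(O')$ and of $N$ have diameter $\lesssim2^{-j}$, but those of $G'^{-1}(N)$ may be large. Write $F'=\Theta_{O'}\Theta_NG'$ with $\Theta_{O'}\in\D(O')$ and $\Theta_N\in\D(N)$.

Now apply Proposition \ref{p:dec} with $a$ and $b$ exchanged and with $Q=O=O^+=\emptyset$, to the pair $(G'^{-1},(\Theta_NG')^{-1})$ in the open set $G'^{-1}(N)$. This is where $m-1\ge2$ is needed. Taking inverses, we get $G_j,F''\in\D(N)G'$ and an open $N'\Subset N$ with $F''\in\D(N')G_j$. The components of $G_j^{-1}(N')$ have diameter less than $\eta$, and
\[
E(F'';N)\lesssim E(F';N),\qquad E^*(G_j;N)\lesssim E^*(G';N).
\]
Put $F_j=\Theta_{O'}F''$ and $V_j=O'\cup N'$. Outside $G'^{-1}(N)$ we have $F_j=F'$ and $G_j=G'$. Properties 1) and 2) hold by construction. Properties 3) and 4) follow from \eqref{eq:Ft}, \eqref{eq:Gt} and Proposition \ref{p:dec} c), d), if $\eta$ is small enough.

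\emph{Step 5: the limit.} By 1) and 2), $G_j$ and $G_j^{-1}$ converge uniformly to mutually inverse homeomorphisms $f$ and $f^{-1}$, and $F_j\to f$ as well. The maps $F_j$ and $F_{j-1}$ agree outside $F_{j-1}^{-1}(V_{j-1})$. So 3) and 4) give $\int|DF_j-DF_{j-1}|^k\lesssim2^{-j}$ for $j\ge2$, and $f\in W^{1,k}_{\rm loc}$.

For $i\leq j$ we have $G_j^{-1}=G_i^{-1}$ outside $V_i$. Therefore
\[
E^*(G_j;I\setminus Q_j)\le\sum_{i=1}^jE^*(G_i;V_{i-1}\setminus Q_i)\lesssim\gamma .
\]
Together with 1), this bounds $G_j^{-1}$ in $W^{1,q}(I)$. Since $q\ge2$, $G_j^{-1}$ converges weakly to $f^{-1}$ in $W^{1,q}_{\rm loc}$.

Let $Z=\bigcap_jV_j=\bigcap_j\overline V_j$. Near each point outside $Z$ the sequence $G_j^{-1}$ is eventually constant. So $f^{-1}$ is a diffeomorphism there, and $\int_{I\setminus Z}(1+|Df^{-1}|^q)\lesssim\gamma$. By 4), $|f^{-1}(Z)|=0$ and $Z$ differs from $\bigcap_jQ_j$ by a null set. On $\bigcap_jQ_j$ the derivatives $DG_j^{-1}$ converge uniformly to $\diag(0,I_m)$. Hence $g=G_0f^{-1}$ has all the required properties.
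\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

It remains to prove sufficiency, so assume i)--iii). For an open set $\omega$ put
\[
\W(f;\omega)=\int_\omega(1+|Df|^p)+\int_{f(\omega)}(1+|Df^{-1}|^q).
\]
Let $\omega'\subset\omega$ be open. A homeomorphism $f$ of $\R^n$ is \emph{admissible for $(\omega,\omega')$} if $f\in W^{1,p}_{\rm loc}$, $f^{-1}\in W^{1,q}_{\rm loc}$, $f$ is a diffeomorphism on $\omega'$, $\rank Df=m_1$ a.e.\ in $\omega\setminus\omega'$, and $\rank Df^{-1}=m_2$ a.e.\ in $f(\omega\setminus\omega')$.

\begin{lem}\label{l:step}
Let $\ell$ be an invertible affine map, $\omega$ an open cube and $\eta>0$. There are an open set $\omega'\subset\omega$ and a map $f$, admissible for $(\omega,\omega')$ and equal to $\ell$ outside $\omega$, with $\W(f;\omega)\lesssim\W(\ell;\omega)$ and $\W(f;\omega')<\eta$.
\end{lem}
\begin{proof}
After an isometry of the target, $\ell$ is linear, symmetric and positive definite. Let $P=\floor p+1$ and $P'=\floor q+1$. By i), $P-1\le m_1$ and $P'-1\le m_2$. Either alternative of ii) then gives $P+P'-1\le n$. Take the maps $f_j$ of Proposition \ref{p:lam} with $d=n$. Since $p<P$ and $q<P'$,
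\begin{equation}\label{eq:dom}
\int_\omega\big(1+\sup_j|Df_j|^p\big)+\int_{\ell(\omega)}\big(1+\sup_j|Df_j^{-1}|^q\big)\lesssim\W(\ell;\omega).
\end{equation}

Fix a small $\gamma$. By ii), Proposition \ref{p:block} applies with $m=m_2$; call the map $g_2$. By iii), it applies with $m=m_1$ and with $p,q$ exchanged; call the map $g_1$. Choose $\delta>0$ with $\delta^p\int_I|Dg_1|^p+\delta^q\int_I|Dg_2|^q\le\gamma$.

Consider a piece on which $Df_j=M$. It has \emph{type 1} if $\det M<1$ and all but the $m_1$ largest eigenvalues of $M$ are less than $\delta$. It has \emph{type 2} if the same holds for $M^{-1}$ and $m_2$. No piece has both types. By Proposition \ref{p:lam} c), a.e.\ point of $\omega$ is in a piece of type 1 for all large $j$. Likewise a.e.\ point of $\ell(\omega)$ is in the image of a piece of type 2 for all large $j$. Let $e_j$ be the integral of $1+|Df_j|^p$ over the pieces not of type 1, plus the integral of $1+|Df_j^{-1}|^q$ over the images of the pieces not of type 2. By \eqref{eq:dom} and dominated convergence, $e_j\to0$.

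Tile each piece $\omega_0$ of type 1, up to a null set, by cubes whose $z$-directions are eigenvectors for the $m_1$ largest eigenvalues of $M$. In each cube replace $f_j$ by $f_jg_1$, with $g_1$ conjugated by a similarity. On the copies of $Z$, the new derivative has rank $m_1$ and norm at most $|M|$, and their images are null. Elsewhere its norm is at most $|M||D(\pi g_1)|+\delta|Dg_1|$. So, if $\omega_0'$ is the union of the open cubes without the copies of $Z$, the new map $f$ satisfies
\begin{align*}
\int_{\omega_0'}(1+|Df|^p)&\lesssim\gamma(1+|M|^p)|\omega_0|,\\
\int_{f(\omega_0)}(1+|Df^{-1}|^q)&\le C_\gamma(1+|M^{-1}|^q)|f_j(\omega_0)|,
\end{align*}
where $C_\gamma$ depends only on $g_1,g_2$. In the images of the pieces of type 2, modify $f_j^{-1}$ in the same way, using $g_2$.

The diameters of the cubes tend to zero and the energies are summable. So these modifications and their inverses converge uniformly and in the Sobolev norms. Let $\omega'$ be the union of the unmodified pieces, the sets $\omega_0'$, and the preimages of the corresponding sets of type 2. The part of $\omega$ outside $\omega'$ and outside the modified regions is null, and so is its image, since $f_j$ is bi-Lipschitz. Thus $f$ is admissible for $(\omega,\omega')$, and
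\[
\W(f;\omega)\lesssim\W(\ell;\omega)+C_\gamma e_j,\qquad\W(f;\omega')\lesssim\gamma\,\W(\ell;\omega)+C_\gamma e_j .
\]
Take $\gamma$ small and then $j$ large.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th:main}]
Start with $f_0=\id$ and $\omega_0=\Om$. We construct open sets $\omega_{j+1}\subset\omega_j$ and maps $f_{j+1}$, admissible for $(\Om,\omega_{j+1})$ and equal to $f_j$ outside $\omega_j$, such that
\begin{gather*}
\|f_{j+1}-f_j\|_\infty+\|f_{j+1}^{-1}-f_j^{-1}\|_\infty\le2^{-j},\\
\W(f_{j+1};\omega_j)\lesssim\W(f_j;\omega_j),\qquad\W(f_{j+1};\omega_{j+1})\le2^{-j}.
\end{gather*}

Given $f_j$, cover a large compact part of $\omega_j$ by finitely many cubes of a fine grid. In each cube, use a cut-off to replace $f_j$ by its first-order Taylor polynomial on a concentric subcube with ratio close to $1$. For a fixed ratio, this change tends to $0$ in $C^1$ with the mesh. So we may assume that the new map is still a diffeomorphism on $\omega_j$, that $\W$ has at most doubled, and that the part of $\omega_j$ outside the closed subcubes contributes less than $2^{-j-1}$. Apply Lemma \ref{l:step} in each subcube. Let $\omega_{j+1}$ be the union of that outer part and of the sets $\omega'$ given by the lemma. All changes take place inside small cubes with small images, so the uniform estimate holds.

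The maps $f_j$ and $f_j^{-1}$ converge uniformly to mutually inverse homeomorphisms that equal the identity outside $\Om$. Moreover, for $j\geq1$,
\[
\int|Df_{j+1}-Df_j|^p+\int|Df_{j+1}^{-1}-Df_j^{-1}|^q\lesssim\W(f_j;\omega_j)\lesssim2^{-j}.
\]
So the limit $f$ is in $W^{1,p}$ and $f^{-1}$ is in $W^{1,q}$. Finally, $f=f_j$ outside $\omega_j$, $f^{-1}=f_j^{-1}$ outside $f_j(\omega_j)$, and $|\omega_j|+|f_j(\omega_j)|\le\W(f_j;\omega_j)\to0$. Hence $\rank Df=m_1$ and $\rank Df^{-1}=m_2$ almost everywhere in $\Om$.
\end{proof}

\end{document}
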